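\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Hom}{{\mathcal H}om}
\newcommand{\Grass}{{\rm Grass}}

\begin{document}
\title{REAL POLE PLACEMENT, STABILIZATION AND THE PARITY OF SEGRE NUMBERS OF A QUOT SCHEME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the least order of a real dynamic compensator that assigns the poles of a generic real linear system with $p$ inputs, $m$ outputs and $n$ states. Order $q$ can suffice only if $n\le n_q=mp+q(m+p-1)$. Let $e$ be the largest power of $2$ dividing both $m$ and $p$. We prove that $n<e\lfloor n_q/e\rfloor$ is sufficient for all $q$ outside a set whose counting function is polylogarithmic. Hence, for every $m$ and $p$ and almost every $n$, a real compensator needs at most one state more than a complex one. We also prove, with no exceptions, that an order which stabilizes the generic system with $n+1$ states assigns all poles of the generic system with $n$ states. The proofs use free rational curves, and a linear recurrence in characteristic two for the Segre numbers of a Quot scheme over $\PP^1$.
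\end{abstract}

Let $V$ be a real vector space of dimension $r=m+p$, where $m,p\ge1$, and let $X_q$ be the Quot scheme of subsheaves of rank $m$ and degree $-q$ in $V_\PP=V\otimes O_{\PP^1}$. It is a smooth projective variety of dimension $mp+rq$~\cite{st}. In Systems theory it compactifies the dynamic compensators of order $q$ for a linear system with $p$ inputs and $m$ outputs. If the system has $n$ states then the closed loop has $n+q$ poles. As Willems and Hesselink~\cite{wh} observed, these can be placed at will only if
\begin{equation}\label{count}
n\le n_q:=mp+q(m+p-1).
\end{equation}
Over $\C$ this condition is sufficient for the generic system, by Brockett and Byrnes~\cite{bb} for $q=0$ and by Rosenthal~\cite{ro} in general. When $n=n_q$ the number of compensators is the degree of the Pl\"ucker image of $X_q$. Ravi, Rosenthal and Wang~\cite{rrw1,rrw2} computed this degree and identified it with an intersection number of quantum cohomology.

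A compensator that is to be built must be real. An odd degree guarantees a real solution, but (\ref{count}) is not sufficient in general. Eremenko and Gabrielov~\cite{eg} showed that it fails at $q=0$, $n=mp$ whenever $m$ and $p$ are both even. Wang~\cite{wa} proved that $n<mp$ suffices for $q=0$. For arbitrary $q$, the best general sufficient condition we know of in the literature is that of Rosenthal and Wang~\cite{rw},
\begin{equation}\label{rwbound}
n<n_q-\min\{r_m(p-1),\,r_p(m-1)\},
\end{equation}
where $r_m$ and $r_p$ are the remainders of $q$ modulo $m$ and $p$. The correction term can be as large as $(m-1)(p-1)$. The problem of the least real order is discussed in~\cite{rwi,so}. One may also ask, with Byrnes and Anderson~\cite{ba}, how much is saved if the closed loop only has to be stable. A recent result on the static case of that question is~\cite{hao}.

In this paper we replace (\ref{rwbound}), for almost all $q$, by
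\begin{equation}\label{newbound}
n<e\lfloor n_q/e\rfloor ,
\end{equation}
where $e$ denotes throughout the largest power of $2$ dividing both $m$ and $p$ (Theorem~\ref{main}). It follows that for almost all $n$ the least real order exceeds the least complex order by at most one (Corollary~\ref{plusone}). For example, when $m=p=10$ the correction in (\ref{rwbound}) reaches $81$, while the correction in (\ref{newbound}) is $0$ or $1$. We also show, for all values of the parameters, that asking only for stability gains at most one state of the system (Theorem~\ref{stab}). These results fall short of a formula for the least order. We do not prove that the exceptional set of orders is finite, and at most $e$ values of $n$ remain undecided for each of the other orders (Remark~\ref{left}).

As in~\cite{wa,lk,rw}, we linearize the problem at a dependent compensator, that is, one whose closed loop polynomial vanishes identically. Those papers find such a compensator by linear algebra. We find it by a parity argument. The dependent compensators support the Segre classes of high degree of infinitely many tautological bundles on $X_q$, and a single odd Segre number produces a real point. Modulo $2$ all these numbers are given by a sum of Vafa--Intriligator type over the roots of
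\begin{equation}\label{trinomial}
f(w)=(1+w)^r+zw .
\end{equation}
Taken together they form a linear recurrence in $q$ over a function field of characteristic two, to which Derksen's theorem~\cite{de} applies. When $m$ and $p$ are both even the characteristic roots of this recurrence are inseparable, and this is the origin of the number $e$.

Section 1 shows that real dependent compensators, however singular, are enough for generic pole assignment. In Section 2 we relate them to Segre numbers and compute these numbers modulo $2$. In Section 3 we prove that for almost all $q$ one of them is odd. Section 4 gives the precise formulation of the problem from Systems theory and the proofs of the main theorems.

\section{Dependent compensators}

All varieties in this section are defined over $\R$. Let $X'_q\subset X_q$ be the open set of subbundles. Let $Y$ be the variety of subbundles of $V_\PP$ of rank $p$ and degree $-n$. These are the spaces of maps of degree $q$ and $n$ from $\PP^1$ to $\Grass(m,V)$ and $\Grass(p,V)$, and they are smooth and irreducible~\cite{st}. For $E\in Y$ and $S\in X_q$ put
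$$
\chi(E,S)=\det(S\to V_\PP/E)\in H^0(\PP^1,O(n+q)).
$$
This form is defined up to a nonzero scalar. After a local choice of the scalar, $\chi$ is a regular map to a vector space of dimension $n+q+1$.

\begin{de}
The pair $(E,S)$ is {\em dependent} if $\chi(E,S)=0$. It is {\em regular} if $S\in X'_q$ and $\dim (E_x\cap S_x)=1$ for every $x\in\PP^1(\C)$. A real $E$ is {\em assignable with order $q$} if every nonzero real form of degree $n+q$ is a multiple of $\chi(E,S)$ for some real $S\in X'_q$.
\end{de}

\begin{lem}\label{onto}
At a regular pair the differential of $\chi$ on $Y\times X'_q$ is onto.
\end{lem}

\begin{proof}
Let $\Gamma=\Grass(p,V)\times\Grass(m,V)$, and let $\Theta\subset\Gamma$ be the set of pairs of subspaces that meet in a line. It is an orbit of $GL(V)$. The determinant is a section of $O(1,1)$ vanishing to first order along $\Theta$. A regular pair is a map $\gamma:\PP^1\to\Theta$, and the derivative of the determinant gives an exact sequence
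$$
0\to\gamma^*T_\Theta\to\gamma^*T_\Gamma\to O(n+q)\to0 .
$$
The second map induces $d\chi$ on global sections. Since $\Theta$ is homogeneous, $\gamma^*T_\Theta$ is globally generated, and so its $H^1$ vanishes.
\end{proof}

\begin{lem}\label{dense}
Every real dependent pair in $Y\times X'_q$ is a limit of real regular pairs.
\end{lem}

\begin{proof}
Let $Z$ be the variety of triples $(L_0,E_0,S_0)$ of subspaces of $V$ of dimensions $1,p,m$ with $L_0\subset E_0\cap S_0$. It is a fibre product of two Grassmann bundles over $\PP(V)$, so it is smooth of dimension $2mp-1$. The triples with $\dim(E_0\cap S_0)=j$ form one orbit $Z_j$ of $GL(V)$. This orbit has dimension $2mp-j^2+j-1$, hence codimension $j(j-1)$.

Let $(E,S)$ be real and dependent. Then $F=E\cap S$ is a subbundle of $V_\PP$ of some rank $j\ge1$. The quotient $Q$ of $V_\PP/(E+S)$ by its torsion also has rank $j$. Choose a real splitting $F=L\oplus F'$ with $L$ a line bundle. The triple $(L,E,S)$ is a real map $\gamma:\PP^1\to Z$ which sends the general point into $Z_j$.

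The bundle $\gamma^*T_Z$ consists of the triples
$$
(\lambda,\alpha,\beta)\in\Hom(L,V_\PP/L)\oplus\Hom(E,V_\PP/E)\oplus\Hom(S,V_\PP/S)
$$
such that $\lambda$ induces both $\alpha|_L$ and $\beta|_L$. Restricting $\alpha$ and $\beta$ to $F$, projecting to $Q$ and subtracting, we obtain a map
$$
\theta:\gamma^*T_Z\to\Hom(F/L,Q).
$$
It is onto, as one sees by taking $\lambda=0$ and $\beta=0$. Its target is isomorphic to $F'^*\otimes Q$, which is a quotient of $V_\PP^*\otimes V_\PP$ and is therefore globally generated.

The kernel of $\theta$ has corank $j(j-1)$ and contains the sections coming from the Lie algebra of $GL(V)$. At a general point these sections span the tangent space of $Z_j$, so they span the kernel there. Hence the kernel has no summand of negative degree. It follows that $\gamma^*T_Z$ is globally generated, that is, $\gamma$ is a free curve.

The space of maps $\PP^1\to Z$ is thus smooth at $\gamma$, and a general deformation of $\gamma$ avoids the closed set $Z\setminus Z_1$, which has codimension at least two~\cite[II.3.7]{ko}. The real points in any neighbourhood of a smooth real point are Zariski dense in its component. So there are real deformations of this kind arbitrarily close to $\gamma$, and they give regular pairs.
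\end{proof}

\begin{pr}\label{linearize}
Suppose that for every real $E\in Y$ there is a real $S\in X_q$ such that $(E,S)$ is dependent. Then $n<n_q$. Moreover there is a proper closed $GL(V)$-invariant subvariety of $Y$ outside which every real $E$ is assignable with some order $q'\le q$.
\end{pr}

\begin{proof}
Let $B_{q'}\subset Y\times X'_{q'}$ be the set of regular pairs. It is open in the zero set of $\chi$, and by Lemma~\ref{onto} it is smooth with tangent space $\ker d\chi$. Let $\Omega\subset Y(\R)$ be the union of the projections of the sets $B_{q'}(\R)$ for $q'\le q$.

Replacing $S$ by its saturation preserves dependence, so Lemma~\ref{dense} shows that $\Omega$ is dense in $Y(\R)$. Since $\Omega$ is semialgebraic, its complement lies in a proper subvariety of $Y$. By generic smoothness, so do the critical values of the projections $B_{q'}\to Y$.

Take a real $E$ outside these subvarieties and a real $S$ with $(E,S)\in B_{q'}$. At this pair $d\chi$ is onto and its kernel maps onto the tangent space of $Y$. Hence the derivative of $\chi(E,\cdot)$ at $S$ is onto. This gives $mp+rq'\ge n+q'+1$, so $n<n_{q'}\le n_q$. By the implicit function theorem $\chi(E,\cdot)$ maps a neighbourhood of $S$ in $X'_{q'}(\R)$ onto a neighbourhood of $0$. Such a neighbourhood contains a nonzero multiple of every nonzero real form, so $E$ is assignable with order $q'$.

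Finally, the set of real $E$ for which the conclusion fails is invariant under $GL(V)$, and so is its Zariski closure.
\end{proof}

\section{Segre numbers of $X_q$}

Let $\cS$ be the universal subsheaf on $X_q\times\PP^1$, which is locally free, and let $\pi$ be the projection to $X_q$. Let $\cS_0$ be the restriction of $\cS$ to $X_q\times\{0\}$, and let $x_1,\dots,x_m$ be the Chern roots of $\cS_0^*$. For an integer $a$, let $H_a$ be the class of $R\pi_*\cS(a)$ in $K$-theory. Then
\begin{equation}\label{shift}
H_{a+1}=H_a+\cS_0 .
\end{equation}
Every $S\in X_q$ is a sum of line bundles of degrees between $-q$ and $0$. So for $a\ge q$ the class $H_a$ is that of the vector bundle $\pi_*\cS(a)$, of rank $m(a+1)-q$, and $c(-H_a)$ is its total Segre class. For $a<0$ the class $-H_a$ is that of the vector bundle $R^1\pi_*\cS(a)$.

\begin{de}
Let $\varepsilon_\delta$ be the elementary symmetric function of degree $\delta$. For $l\ge0$ and $0\le\delta\le m$ we set
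$$
\sigma_\delta(q,l)=\int_{X_q}\varepsilon_\delta(1+x_1,\dots,1+x_m)\;c(-H_{-l-1}).
$$
\end{de}

\begin{pr}\label{odd}
Suppose that $\sigma_\delta(q,l)$ is odd for some $l\ge0$ and that $n<n_q-\delta$. Then for every real $E\in Y$ there is a real $S\in X_q$ such that $(E,S)$ is dependent.
\end{pr}

\begin{proof}
Put $N=\dim X_q=n_q+q$. If $2^b>N$ then $c(\cS_0)^{2^b}\equiv1$ modulo $2$. By (\ref{shift}), the parity of $\sigma_\delta(q,l)$ does not change if we replace $-l-1$ by an integer $a\ge q$ congruent to it modulo $2^b$. Hence there are an $i\le\delta$ and an integral polynomial $g$ of degree $i$ in the Chern classes of $\cS_0$ such that $g\cdot c_{N-i}(-H_a)$ has odd degree. Note that $N-i>n+q$.

Let $B\subset X_q$ be the closed set of those $S$ for which $(E,S)$ is dependent. Off $B$ the map $S\to V_\PP/E$ is injective, and so
$$
\pi_*\cS(a)\to H^0\bigl(\PP^1,(V_\PP/E)(a)\bigr)\otimes O_{X_q}
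$$
is injective on every fibre there. The target is trivial of rank $m(a+1)+n$. Thus the cokernel is a vector bundle of rank $n+q$ on $X_q\setminus B$, with total Chern class $c(-H_a)$. In particular $c_{N-i}(-H_a)$ vanishes on $X_q\setminus B$.

We work in the Chow groups of schemes over $\R$. By the localization sequence~\cite[Proposition 1.8]{fu}, the class $c_{N-i}(-H_a)\cap[X_q]$ comes from $B$. Capping with $g$ gives a zero-cycle of odd degree on $B$. A closed point which is not real has degree two, so $B$ has a real point.
\end{proof}

Let $k$ be an algebraic closure of the field with two elements. The polynomial $f$ of (\ref{trinomial}) is linear in $z$ with coprime coefficients, so it is irreducible over $k(z)$. It is separable because $f'\ne0$. Let $w_1,\dots,w_r$ be its roots and let $\cK$ be its splitting field over $k(z)$. In what follows $I$ and $J$ denote $m$-element subsets of $\{1,\dots,r\}$, and
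$$
w_I=(w_i)_{i\in I},\qquad U_I=\prod_{i\in I}w_i,\qquad
\Delta_I=\prod_{i\in I,\ j\notin I}(w_i-w_j).
$$
The next computation follows the localization method of Marian and Oprea~\cite{mo}. Similar sums for tautological bundles occur in~\cite{op,os}.

\begin{pr}\label{formula}
The reduction of $\sum_{q\ge0}\sigma_\delta(q,l)z^q$ modulo $2$ is a polynomial in $z$, equal to
$$
\sum_I\frac{\varepsilon_\delta(w_I)\,U_I^{\,l}}{\Delta_I}.
$$
\end{pr}

\begin{proof}
Let $(\C^*)^r$ act diagonally on $V\otimes\C$, with weights $\lambda_1,\dots,\lambda_r$ on the dual space. Put $R(x)=\prod_j(x-\lambda_j)$ and $g=\varepsilon_\delta(1+x_1,\dots,1+x_m)$.

A component of the fixed locus in $X_q$ is given by a set $I$ and integers $d_i\ge0$, $i\in I$, with sum $q$. It consists of the sums of subsheaves of degree $-d_i$ in the coordinate lines indexed by $I$, and it is isomorphic to $\prod_{i\in I}\PP^{d_i}$. On it the Chern roots of $\cS_0^*$ are $x_i=h_i+\lambda_i$, where the $h_i$ are the hyperplane classes, and
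$$
c(-H_{-l-1})=\prod_{i\in I}(1-x_i)^{l+d_i}.
$$
The tangent bundle of $X_q$ has class $R\pi_*(\cS^*\otimes V)-R\pi_*(\cS^*\otimes\cS)$. The first term has the roots $x_i-\lambda_j$ with multiplicity $d_i+1$. The second has the roots $x_i-x_j$, for $i,j\in I$, with multiplicity $d_i-d_j+1$. Integration over $\PP^{d_i}$ is a residue at $x_i=\lambda_i$. So the contribution of the component to the equivariant integral is
$$
(-1)^{(m-1)q}\mathop{\rm Res}_{x_i=\lambda_i}\ g(x_I)
\prod_{\substack{i,j\in I\\ i\ne j}}(x_i-x_j)\prod_{i\in I}\frac{(1-x_i)^{l+d_i}}{R(x_i)^{d_i+1}}\,dx_i .
$$

Give the $\lambda_j$ distinct numerical values, multiply by $(-1)^{(m-1)q}z^q$ with $z$ small, and sum over all $d_i$. The geometric series produce the denominators $R(x_i)-z(1-x_i)$. The polynomial $R(x)-z(1-x)$ has one simple root $\xi_j$ near each $\lambda_j$. Taking the residues at these roots and summing over $I$ we get
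$$
\sum_I\frac{g(\xi_I)\prod_{i\in I}(1-\xi_i)^l}{\prod_{i\in I,\ j\notin I}(\xi_i-\xi_j)} .
$$
This is a symmetric polynomial in $\xi_1,\dots,\xi_r$ with integer coefficients, hence an integral polynomial in $\lambda$ and $z$. We may therefore set $\lambda=0$ and reduce modulo $2$. The substitution $w=1+x$ then turns $x^r+z(1+x)$ into $f$.
\end{proof}

\begin{co}\label{grading}
If $\sigma_\delta(q,l)$ is odd then $q\equiv-\delta\pmod e$.
\end{co}

\begin{proof}
We may assume that $e>1$. The sum in Proposition~\ref{formula} is a symmetric polynomial in the $w_i$, homogeneous of degree $\delta+ml-mp\equiv\delta\pmod e$. Write it in terms of the elementary symmetric functions. Since $(1+w)^r$ is a polynomial in $w^e$, the function $\varepsilon_{r-1}(w_1,\dots,w_r)$ equals $z$, and every other nonzero one is a constant with index divisible by $e$. So $z^q$ can occur only if $q(r-1)\equiv\delta\pmod e$.
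\end{proof}

\section{Parity of the Segre numbers}

For a given $q$ we shall treat all values of $l$ at once. For each $I$ let
$$
P_I(z,t)=\prod_J(1-tU_J),
$$
where $J$ runs through the orbit of $I$ under the Galois group of $\cK$ over $k(z)$. The $U_J$ are integral over $k[z]$, so $P_I\in k[z,t]$.

What we need to know about these polynomials comes mostly from the place $z=\infty$. Normalize the valuations above it by $v(z)=-1$. The Newton polygon of $f$ shows that $f$ has one root $w_*=z^{-1}+\cdots$ in $k((z^{-1}))$, and $r-1$ further roots of valuation $-1/(r-1)$. The latter must be conjugate over $k((z^{-1}))$. Their product is $w_*^{-1}$, because $f(0)=1$.

The Galois group is transitive on the roots. So for each $i$ there is a valuation $v_i$ of $\cK$ above $\infty$ with $v_i(w_i)=1$, and then
\begin{equation}\label{val}
(r-1)\,v_i(U_I)=\begin{cases}p&\text{if }i\in I,\\ -m&\text{if }i\notin I.\end{cases}
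\end{equation}
In particular the $U_I$ are distinct and nonconstant. It follows that each $P_I$ is irreducible in $k[z,t]$ and involves $z$, so that it is irreducible in $k(t)[z]$. Different orbits give coprime polynomials. By a {\em root} of $P_I$ we shall mean a root in the variable $z$, taken in an algebraic closure of $k(t)$. These roots are nonzero, since $P_I(0,0)=1$.

\begin{lem}\label{nondeg}
Let $\rho$ be a root of $P_I$ and $\rho'$ a root of $P_J$. If $\zeta=\rho/\rho'$ is a root of unity then $\zeta=1$.
\end{lem}

\begin{proof}
We have $\zeta\in k$. The irreducible polynomials $P_I(\zeta z,t)$ and $P_J(z,t)$ have a common root, and both equal $1$ at $t=0$. So they are equal.

Embed $\cK$ in an algebraic closure of $k((z^{-1}))$. Let $\Pi_I$ be the product of those $U_{I'}$, for $I'$ in the orbit of $I$, which have negative valuation. By (\ref{val}) these $I'$ are the members of the orbit that omit the root $w_*$. They form a nonempty family stable under the local Galois group. That group is transitive on the other $r-1$ roots, so each of these roots occurs in the same number $b_I\ge1$ of members of the family. Hence
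$$
\Pi_I=w_*^{-b_I}.
$$
Now $\Pi_I$ is determined by $P_I$ as a polynomial in $t$ over the valued field $k((z^{-1}))$, and $z\mapsto\zeta z$ is an automorphism of this valued field. Therefore $w_*(\zeta z)^{b_I}=w_*(z)^{b_J}$. Comparing valuations gives $b_I=b_J$, so $w_*(\zeta z)/w_*(z)$ is a constant. The leading terms show that this constant is $\zeta^{-1}$.

Substituting $\zeta z$ for $z$ in the equation $(1+w_*)^r=zw_*$ now gives
$$
(1+\zeta^{-1}w_*)^r=(1+w_*)^r .
$$
Since $w_*$ is transcendental over $k$, this forces $\zeta=1$.
\end{proof}

\begin{lem}\label{mult}
Let $0\le\delta<e$. There is a set $I$ such that $\varepsilon_\delta(w_I)\ne0$ and the roots of $P_I$ have multiplicity at most $e$.
\end{lem}

\begin{proof}
The roots of $P_I$ have multiplicity $2^b$, where $b$ is the largest integer with $P_I\in k[z^{2^b},t]$. Since the $U_J$ are distinct, $U_I$ is then separable over $k(z^{2^b})$, and hence over the field $\cK^{2^b}$ of $2^b$-th powers. But $\cK$ is purely inseparable over that field, so $U_I\in\cK^{2^b}$. It is therefore enough to find $I$ such that $\varepsilon_\delta(w_I)\ne0$ and $U_I$ is not a $2e$-th power in $\cK$.

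Suppose that $r$ is odd. Then $e=1$ and $\delta=0$. Differentiating $zw_i=(1+w_i)^r$ gives $dw_i/w_i=(1+w_i)\,dz/z$. Thus
$$
\frac{dU_I}{U_I}=\sum_{i\in I}(1+w_i)\,\frac{dz}{z}.
$$
The $w_i$ are distinct, so this cannot vanish for both of two sets that differ in one element. Hence some $U_I$ is not a square.

Suppose that $r$ is even. An extension of $k((z^{-1}))$ of odd degree $r-1$ is tame, so it is the Galois extension $k((z^{-1/(r-1)}))$. Thus $(r-1)v_i$ takes integer values on $\cK^*$. Since $2e$ does not divide both $m$ and $p$, formula (\ref{val}) shows that no $U_I$ is a $2e$-th power.

It remains to find $I$ with $\varepsilon_\delta(w_I)\ne0$. Note that $\delta<m$, and that for $i,j\notin I'$
$$
\varepsilon_\delta(w_{I'\cup\{i\}})-\varepsilon_\delta(w_{I'\cup\{j\}})=(w_i-w_j)\,\varepsilon_{\delta-1}(w_{I'}).
$$
If $\varepsilon_\delta$ vanished on all sets of $m$ roots, then $\varepsilon_{\delta-1}$ would vanish on all sets of $m-1$ roots. Continuing in this way we would reach $\varepsilon_0=0$, which is absurd.
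\end{proof}

\begin{de}
A set of nonnegative integers is {\em sparse} if, for some constant $d$, it has $O((\log x)^d)$ elements not exceeding $x$.
\end{de}

Derksen~\cite[Theorem 1.8]{de} proved the following analogue of the Skolem--Mahler--Lech theorem. Up to a finite set, the zero set of a linear recurrence sequence over a field of characteristic $2$ is a finite union of infinite arithmetic progressions and of sets of the form
\begin{equation}\label{nested}
\{c_0+c_1h^{k_1}+\dots+c_dh^{k_d}\mid k_1,\dots,k_d\in{\mathbb N}\}\cap{\mathbb N},
\end{equation}
where $h>1$ is a power of $2$ and the $c_i$ are rational numbers.

The set (\ref{nested}) is sparse. To see this, sort the exponents $k_i$ and cut them into groups wherever two consecutive ones differ by more than a large constant. Discard the groups whose terms add up to zero. The highest remaining group dominates the others, so for an element not exceeding $x$ all remaining exponents are $O(\log x)$.

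\begin{thm}\label{parity}
Let $0\le\delta<e$. The set of $q\equiv-\delta\pmod e$ for which $\sigma_\delta(q,l)$ is even for every $l\ge0$ is sparse.
\end{thm}

\begin{proof}
Reduce modulo $2$ and form the series
$$
T(z,t)=\sum_{q,l\ge0}\sigma_\delta(q,l)\,z^qt^l=\sum_I\frac{\varepsilon_\delta(w_I)}{\Delta_I\,(1-tU_I)} .
$$
The equality comes from Proposition~\ref{formula}, which also shows that $T\in k[z][[t]]$. Let $P=\prod_I(1-tU_I)$, which is the product of the distinct $P_I$. Then $PT\in k[z,t]$. So $T$ is a rational function of $z$ over $k(t)$, regular at $z=0$, and its finite poles are among the roots of the $P_I$.

Take $I$ as in Lemma~\ref{mult}. The $U_J$ are distinct, so $PT$ does not vanish at $t=U_I^{-1}$. Hence $P_I$ does not divide $PT$. Each root $\rho$ of $P_I$ is therefore a pole of $T$, of order at most $e$.

Let $q_0$ be the least nonnegative integer congruent to $-\delta$ modulo $e$. By Corollary~\ref{grading} we can write
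$$
T=z^{q_0}\,\widetilde T(z^e),\qquad
\widetilde T(y)=\sum_{j\ge0}a_jy^j,\qquad
a_j=\sum_{l\ge0}\sigma_\delta(q_0+ej,l)\,t^l\in k(t).
$$
The function $\widetilde T$ is rational, because $P^e$ is a polynomial in $z^e$. So $(a_j)$ is a linear recurrence sequence, and we must show that its zero set is sparse.

In characteristic two $z^e-\rho^e=(z-\rho)^e$. It follows that $\rho^e$ is a simple pole of $\widetilde T$. Let $\tau_1^{-1}=\rho^e,\ \tau_2^{-1},\dots,\tau_\nu^{-1}$ be the distinct finite poles of $\widetilde T$. By Lemma~\ref{nondeg} no quotient of two of them is a root of unity. Expanding in partial fractions we get, for large $j$,
$$
a_j=\alpha_1\tau_1^j+\sum_{i\ge2}\alpha_i(j)\,\tau_i^j .
$$
Here $\alpha_1$ is a nonzero constant. The functions $\alpha_i(j)$ are linear combinations of binomial coefficients modulo $2$, so they are periodic.

Suppose that $a_j$ vanishes for all large $j$ in an arithmetic progression. Pass to a subprogression whose difference $M$ is a multiple of all the periods. On it, $a_j$ is a linear combination with constant coefficients of geometric sequences with the distinct nonzero ratios $\tau_i^M$, and the first coefficient is not zero. By the Vandermonde determinant such a combination cannot have $\nu$ consecutive zeros. So no infinite progression occurs in Derksen's description of the zero set, and the zero set is sparse.
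\end{proof}

\section{The problem from Systems theory}

A system with $n$ states, $p$ inputs and $m$ outputs is a triple $\Sigma=(A,B,C)$ of real matrices of sizes $n\times n$, $n\times p$ and $m\times n$. A compensator of order $q$ is a quadruple $(A',B',C',D')$ of real matrices with $A'$ of size $q\times q$. The two are coupled by the equations
$$
\dot x=Ax+Bu,\quad y=Cx,\qquad \dot x'=A'x'+B'y,\quad u=C'x'+D'y .
$$
The {\em closed loop polynomial} is the characteristic polynomial of the resulting differential equation for $(x,x')$. With the transfer functions $G=C(sI-A)^{-1}B$ and $G'=C'(sI-A')^{-1}B'+D'$, it equals
\begin{equation}\label{closed}
\det(sI-A)\,\det(sI-A')\,\det(I-GG').
\end{equation}
The compensator {\em stabilizes} $\Sigma$ if all roots of this polynomial have negative real part.

\begin{de}
A system is {\em pole assignable with order at most $q$} if there is a $q'\le q$ such that every real monic polynomial of degree $n+q'$ is the closed loop polynomial for some compensator of order $q'$. For fixed $m$ and $p$ we define three numbers.
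\begin{itemize}
\item[1)] $q_{\rm pa}(n)$ is the least $q$ such that all systems outside a proper algebraic subset are pole assignable with order at most $q$.
\item[2)] $q_{\rm st}(n)$ is the least $q$ such that the systems which can be stabilized by a compensator of order at most $q$ are dense in the Euclidean topology.
\item[3)] $q_\C(n)$ is the least $q\ge0$ with $n\le n_q$.
\end{itemize}
\end{de}

We recall the standard dictionary between systems and bundles~\cite{mh,ro}. Write $V=\R^p\oplus\R^m$. If $\Sigma$ is minimal, that is, controllable and observable, then the graph of $G$ is a point $E\in Y$ whose fibre at $s=\infty$ is $\R^p\oplus0$. Every such point arises in this way, over $\R$ as well as over $\C$.

On the affine line a sheaf $S\in X_q$ is spanned by the columns of an $r\times m$ polynomial matrix $M$, with an upper block $M_u$ of $p$ rows and a lower block $M_y$ of $m$ rows. For any system $\Sigma$ put
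$$
\chi_\Sigma(M)=\det\begin{pmatrix}sI-A&-BM_u\\ -C&M_y\end{pmatrix}
=\det(sI-A)\,\det(M_y-GM_u).
$$
This is a linear function of the $m\times m$ minors of $M$, with coefficients that are polynomials in $s$ and $\Sigma$. For minimal $\Sigma$ it equals $\chi(E,S)$ up to a nonzero constant. If $G'=M_uM_y^{-1}$ is a coprime factorization, then $\chi_\Sigma(M)$ divides (\ref{closed}). The two agree up to a constant when the compensator is minimal.

\begin{lem}\label{translate}
Under the hypothesis of Proposition~\ref{linearize} we have $q_{\rm pa}(n)\le q$.
\end{lem}

\begin{proof}
The graphs of complex minimal systems meet every orbit of $GL(V\otimes\C)$ in $Y$. So they do not all lie in the invariant subvariety of Proposition~\ref{linearize}. Hence every real $\Sigma$ outside a proper algebraic subset is minimal, and its graph $E$ is assignable with some order $q'\le q$.

Let $\phi$ be a real monic polynomial of degree $n+q'$, and choose a real $S\in X'_{q'}$ such that $\phi$ is a multiple of $\chi(E,S)$. The form $\chi(E,S)$ does not vanish at $\infty$, so $S_\infty$ is complementary to $\R^p\oplus0$. Thus $S$ is the graph of a real proper transfer function of McMillan degree $q'$. A minimal realization of it has closed loop polynomial $\phi$.
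\end{proof}

\begin{thm}\label{stab}
For all $m,p,n\ge1$,
$$
q_\C(n)\le q_{\rm st}(n)\le q_{\rm pa}(n)\le q_{\rm st}(n+1).
$$
\end{thm}

For static feedback the first inequality is due to Byrnes and Anderson~\cite{ba}. The compactness argument below is of the kind used there and in~\cite{hao}.

\begin{proof}
The middle inequality is clear. Let $n\ge0$ and $q=q_{\rm st}(n+1)$. We claim that the hypothesis of Proposition~\ref{linearize} holds. Granting this, Lemma~\ref{translate} gives the last inequality. Proposition~\ref{linearize} gives $n+1\le n_q$, which is the first inequality with $n+1$ in place of $n$.

Suppose that some real $E\in Y$ forms a dependent pair with no real $S\in X_q$. After a change of basis in $V$ we may assume that $E$ is the graph of a minimal system $\Sigma$. Let $\Sigma^+$ be obtained from $\Sigma$ by adding one state with eigenvalue $1$, coupled to nothing else. Then $\chi_{\Sigma^+}(M)=(s-1)\chi_\Sigma(M)$ for every $M$.

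By the choice of $q$ there are systems $\Sigma_i\to\Sigma^+$ with stabilizing compensators of order at most $q$. Let $M_i$ be coprime factorizations of their transfer functions. Each $M_i$ represents a real point of $X_q$, once we pass if necessary to a subsheaf with cokernel supported at $\infty$. The space $X_q(\R)$ is compact and the Pl\"ucker map is continuous. So, after scaling and passing to a subsequence, the minors of $M_i$ converge to those of a matrix $M$ representing a real $S\in X_q$. Then
$$
\chi_{\Sigma_i}(M_i)\longrightarrow(s-1)\,\chi_\Sigma(M),
$$
and the limit is not the zero polynomial because $(E,S)$ is not dependent. By Hurwitz's theorem $\chi_{\Sigma_i}(M_i)$ has a root near $1$ for large $i$. This polynomial divides a stable closed loop polynomial, which is a contradiction.
\end{proof}

\begin{thm}\label{main}
For all $m,p\ge1$ there is a sparse set ${\mathcal E}_{m,p}$ with the following property. If $q\notin{\mathcal E}_{m,p}$ and
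$$
n<e\left\lfloor\frac{mp+q(m+p-1)}{e}\right\rfloor ,
$$
then the generic real system with $n$ states, $p$ inputs and $m$ outputs is pole assignable with order at most $q$.
\end{thm}

\begin{proof}
Let ${\mathcal E}_{m,p}$ be the union of the $e$ sparse sets of Theorem~\ref{parity}. Given $q\notin{\mathcal E}_{m,p}$, choose $\delta\equiv-q\pmod e$ with $0\le\delta<e$. Then $\sigma_\delta(q,l)$ is odd for some $l$. Since $n_q\equiv-q\pmod e$, the bound in the theorem reads $n<n_q-\delta$. The result follows from Proposition~\ref{odd} and Lemma~\ref{translate}.
\end{proof}

\begin{co}\label{plusone}
For all $m,p\ge1$ and all $n$ outside a sparse set,
$$
q_\C(n)\le q_{\rm st}(n)\le q_{\rm pa}(n)\le q_\C(n)+1 .
$$
For these $n$ the first three numbers are equal whenever $n<e\lfloor n_{q_\C(n)}/e\rfloor$.
\end{co}

\begin{proof}
Put $q=q_\C(n)$. Each positive value of $q$ comes from $r-1$ consecutive values of $n$. So the set of $n$ for which $q$ or $q+1$ lies in ${\mathcal E}_{m,p}$ is sparse. For the remaining $n$, since $e\le r-1$,
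$$
n\le n_q\le n_{q+1}-e<e\lfloor n_{q+1}/e\rfloor .
$$
Both statements now follow from Theorems~\ref{stab} and~\ref{main}.
\end{proof}

\begin{re}\label{left}
Two questions are left open. First, we do not know whether ${\mathcal E}_{m,p}$ can be taken finite. The difficulty is to exclude the sets (\ref{nested}), and for the exceptional orders we have nothing to add to (\ref{rwbound}).

Second, for $q\notin{\mathcal E}_{m,p}$ the range $e\lfloor n_q/e\rfloor\le n\le n_q$ is not decided here. Inserting other polynomials in the Chern classes of $\cS_0$ cannot narrow it. Such a polynomial of degree at most $\delta$ is a sum of homogeneous symmetric polynomials in the $1+x_i$ of degrees $0,\dots,\delta$. By the proof of Corollary~\ref{grading} it can give an odd Segre number only if $-q$ is congruent to one of $0,\dots,\delta$ modulo $e$.
\end{re}

\begin{thebibliography}{99}

\bibitem{bb} R.~W. Brockett and C.~I. Byrnes, {\em Multivariable Nyquist criteria, root loci and pole placement: a geometric viewpoint}, IEEE Trans. Automat. Control {\bf 26} (1981), 271--284.

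\bibitem{ba} C.~I. Byrnes and B.~D.~O. Anderson, {\em Output feedback and generic stabilizability}, SIAM J. Control Optim. {\bf 22} (1984), 362--380.

\bibitem{de} H.~Derksen, {\em A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. {\bf 168} (2007), 175--224.

\bibitem{eg} A.~Eremenko and A.~Gabrielov, {\em Pole placement by static output feedback for generic linear systems}, SIAM J. Control Optim. {\bf 41} (2002), 303--312.

\bibitem{fu} W.~Fulton, {\em Intersection Theory}, Springer, 1984.

\bibitem{hao} Z.~Hao, {\em Failure of static output feedback stabilization in dimension twelve with three inputs and four outputs}, arXiv:2612.25952.

\bibitem{ko} J.~Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{lk} J.~Leventides and N.~Karcanias, {\em Global asymptotic linearisation of the pole placement map: a closed-form solution for the constant output feedback problem}, Automatica {\bf 31} (1995), 1303--1309.

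\bibitem{mo} A.~Marian and D.~Oprea, {\em Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. {\bf 136} (2007), 81--113.

\bibitem{mh} C.~Martin and R.~Hermann, {\em Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants}, SIAM J. Control Optim. {\bf 16} (1978), 743--755.

\bibitem{op} D.~Oprea and R.~Pandharipande, {\em Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics}, arXiv:1903.08787.

\bibitem{os} D.~Oprea and S.~Sinha, {\em Euler characteristics of tautological bundles over Quot schemes of curves}, arXiv:2207.01675.

\bibitem{rrw1} M.~S. Ravi, J.~Rosenthal and X.~Wang, {\em Degree of the generalized Pl\"ucker embedding of a Quot scheme and quantum cohomology}, Math. Ann. {\bf 311} (1998), 11--26.

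\bibitem{rrw2} M.~S. Ravi, J.~Rosenthal and X.~Wang, {\em Dynamic pole assignment and Schubert calculus}, SIAM J. Control Optim. {\bf 34} (1996), 813--832.

\bibitem{ro} J.~Rosenthal, {\em On dynamic feedback compensation and compactification of systems}, SIAM J. Control Optim. {\bf 32} (1994), 279--296.

\bibitem{rw} J.~Rosenthal and X.~Wang, {\em Output feedback pole placement with dynamic compensators}, IEEE Trans. Automat. Control {\bf 41} (1996), 830--843.

\bibitem{rwi} J.~Rosenthal and J.~C. Willems, {\em Open problems in the area of pole placement}, in Open Problems in Mathematical Systems and Control Theory, Springer, 1999, 181--191.

\bibitem{so} F.~Sottile, {\em Rational curves on Grassmannians: systems theory, reality, and transversality}, arXiv:math/0012079.

\bibitem{st} S.~A. Str{\o}mme, {\em On parametrized rational curves in Grassmann varieties}, in Space Curves, Lecture Notes in Math. {\bf 1266}, Springer, 1987, 251--272.

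\bibitem{wa} X.~Wang, {\em Pole placement by static output feedback}, J. Math. Systems Estim. Control {\bf 2} (1992), 205--218.

\bibitem{wh} J.~C. Willems and W.~H. Hesselink, {\em Generic properties of the pole placement problem}, Proc. 7th IFAC Congress, 1978, 1725--1729.

\end{thebibliography}
\end{document}
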